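\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\HTSP}{\textsc{Hyperbolic TSP}}
\newcommand{\etal}{\emph{et~al.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\title{Well-spaced hyperbolic TSP via empty rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak (2020) showed that a shortest tour through $n$ points of the hyperbolic plane with pairwise distances at least $\alpha$ can be found in $n^{O(\log^2 n)\max(1,1/\alpha)}$ time. We give a short and elementary proof, which also improves the bound to $n^{O(\log n)\max(1,1/\alpha)}$. Working in the upper half-plane, we repeatedly split the point set, either by removing its highest point or by cutting at its widest horizontal gap. Each resulting set is joined to its complement by only $O(\log n)\max(1,1/\alpha)$ edges of an optimal tour, and a plain dynamic program then finds the tour.
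\end{abstract}

\section{Introduction}

The Traveling Salesman Problem (TSP) asks for a shortest cycle through $n$ given points. With arbitrary distances it can be solved in $O(2^nn^2)$ time by the dynamic program of Bellman~\cite{Bellman} and of Held and Karp~\cite{HeldKarp}. Geometry allows much faster algorithms. For the Euclidean plane, Kann~\cite{Kann} and Hwang~\etal~\cite{Hwang} obtained a running time of $n^{O(\sqrt n)}$. De~Berg~\etal~\cite{deBerg} reduced this to $2^{O(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis (ETH).

This paper concerns \HTSP, where the points lie in the hyperbolic plane $\Hyp^2$ of curvature $-1$. Approximation schemes for this problem were given by Krauthgamer and Lee~\cite{KL} and, with a Gap-ETH-tight dependence on the precision, by Kisfaludi-Bak~\etal~\cite{KOSW}. Exact algorithms were first studied by Kisfaludi-Bak~\cite{KB}. Call a point set \emph{$\alpha$-spaced} if no two of its points are closer than $\alpha$. He gave an $n^{O(\log^2 n)\max(1,1/\alpha)}$ algorithm for $\alpha$-spaced inputs, and showed that ETH excludes a running time of $2^{o(\sqrt n)}$ when $\alpha=\Theta(1/\sqrt n)$. We know of no other proof of his upper bound. We give a simpler one, which saves a logarithmic factor in the exponent.

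\begin{theorem}\label{thm:main}
For every $\alpha>0$, a shortest tour of an $\alpha$-spaced set of $n$ points in $\Hyp^2$ can be found in $n^{O(\log n)\cdot\max(1,1/\alpha)}$ time.
\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of~\cite{KB} for all $\alpha$. It also gives the $n^{O(\log n)}$ algorithm for $\alpha\geq1$ that is asked for in the conclusion of that paper.

\paragraph*{The earlier proof.}
The algorithm of~\cite{KB} cuts the input by a line through a centerpoint. The line is the axis of an empty double cone, so by a computation with the angle of parallelism, the tour can meet it only in a segment of length $O(\log n)$. The crossings are counted in a neighborhood of this segment bounded by hypercycles. The algorithm guesses the crossing edges, enumerates matchings on their endpoints, and recurses on two path cover problems. Since endpoints accumulate during the recursion, it switches between balancing the points and balancing the endpoints, and a separate induction bounds their number.

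\paragraph*{Our techniques.}
We fix a binary tree of subsets of the input before looking for the tour. It is built by comparing coordinates in the upper half-plane, and each non-singleton set in it is fenced off from \emph{all} other input points by a single curve of length $O(\log n)$. Hence nothing accumulates from one level to the next, and the tree need not be balanced. This removes the centerpoints and the control of the endpoints. We count crossings one small disk at a time, which removes the hypercycles. Finally, we label points with their positions on the tour, which removes the matchings.

Several ingredients have precedents. Two ideas come from~\cite{KB}: an empty gap of relative size $1/n$ together with convexity shortens a separator to length $O(\log n)$, and an edge exchange limits its crossings. Our exchange argument is a small-scale variant of the Euclidean packing arguments in~\cite{CKT,Kann,deBerg}. Rectangles that are open at the bottom, and that split into a top piece and two lower pieces, are the cells of the randomly shifted hybrid quadtree of~\cite{KOSW}. Our rectangles are instead adapted to the input, in the spirit of the fair split tree~\cite{CK}. Excluding subtours by position labels goes back to Miller, Tucker and Zemlin~\cite{MTZ}. Dynamic programming on a tree of small cuts is standard: see~\cite{CS} for tours and~\cite{CG} for partial sums of vectors.

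\paragraph*{Computational model.}
We use the model of~\cite{KB}, a real-RAM with square roots and natural logarithms, in which hyperbolic distances can be computed, added and compared. Input given in the Poincar\'e disk is moved to the upper half-plane by the rational map $z\mapsto i(1+z)/(1-z)$. If $\alpha$ is not supplied, we use the smallest distance between two input points.

\section{Preliminaries}

\paragraph*{The upper half-plane model.}
We identify $\Hyp^2$ with $\{(x,y)\in\Reals^2\mid y>0\}$, equipped with the length element $\sqrt{dx^2+dy^2}/y$. We write $pq$ for the geodesic segment between $p$ and $q$, and $|pq|$ for its length. Distances, lengths, circles and disks are hyperbolic unless stated otherwise. We need three textbook facts~\cite{CFKP}.
\begin{itemize}
\item \emph{Axis-parallel curves.} A vertical segment between heights $r<h$ has length $\ln(h/r)$. A horizontal Euclidean segment of width $w$ at height $h$ has length $w/h$.
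\item \emph{Half-planes.} An open Euclidean half-disk centered on the $x$-axis is an open hyperbolic half-plane. Its complement is therefore convex: if $p$ and $q$ avoid the half-disk, then so does $pq$.
\item \emph{Circles.} A circle of radius $\rho$ has length $2\pi\sinh\rho$. For $0<\rho\leq1/2$, this is less than $7\rho$.
\end{itemize}

\paragraph*{Optimal tours.}
Throughout, $P$ is an $\alpha$-spaced set of $n\geq3$ points, and $\tau$ is a fixed optimal tour of $P$ with a fixed orientation. Its edges are geodesic segments, and we write them with the tail first. Any two distinct edges $ab$ and $cd$ of $\tau$ satisfy
\begin{equation}\label{eq:2opt}
|ab|+|cd|\leq|ac|+|bd|.
\end{equation}
Indeed, replacing them with $ac$ and $bd$ and reversing the path from $b$ to $c$ gives a tour. (If the two edges share an endpoint, then \eqref{eq:2opt} is an equality.) We set
\[
\rho=\tfrac12\min(1,\alpha)\qquad\text{and}\qquad
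k=7\left\lceil\frac{4(\ln(2n)+1)}{\rho}\right\rceil=O(\log n)\cdot\max(1,1/\alpha).
\]

\section{A tree of separators for Hyperbolic TSP}

\paragraph*{Splitting the point set.}
For a nonempty set $S\subseteq P$, let $u$ and $v$ be its smallest and largest $x$-coordinates, and let $h>0$ be the maximum of $v-u$ and the $y$-coordinates of its points. Define the open rectangle
\[
\bx(S)=\Big(u-\frac hn,\;v+\frac hn\Big)\times(0,h).
\]
We call $S$ \emph{isolated} if $\bx(S)$ contains no point of $P\setminus S$. Note that $P$ is isolated, and that $S'\subseteq S$ implies $\bx(S')\subseteq\bx(S)$.

\begin{lemma}\label{lem:split}
An isolated set $S$ with $|S|\geq2$ can be split in polynomial time into two nonempty parts, each of which is isolated or a singleton.
\end{lemma}

\begin{proof}
The box of a part lies in $\bx(S)$, so it avoids $P\setminus S$. Thus a part is isolated as soon as its box avoids the other part.

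If some $p\in S$ has height $h$, then we split $S$ into $\{p\}$ and $S\setminus\{p\}$. The latter is isolated because $p\notin\bx(S)$. Otherwise $v-u=h$. Sort $S$ by $x$-coordinate and split it at the widest gap, whose width is at least $h/(n-1)$. The box of either part extends at most $h/n$ into this gap, so both parts are isolated.
\end{proof}

Starting from $P$, we apply Lemma~\ref{lem:split} until only singletons remain. The sets that arise are the $2n-1$ nodes of a binary tree $\cT$ with root $P$. All the geometry we need is contained in the next lemma.

\begin{lemma}\label{lem:cut}
For every node $S$ of $\cT$, at most $k$ edges of $\tau$ have exactly one endpoint in $S$.
\end{lemma}

\paragraph*{Small disks meet few edges.}
To prove Lemma~\ref{lem:cut}, we first show that the edges passing near a given point must arrive from well-separated directions.

\begin{lemma}\label{lem:disk}
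Every closed disk of radius $\rho/4$ meets at most $7$ edges of $\tau$.
\end{lemma}

\begin{proof}
Let $o$ be the center of the disk. Since $2\rho\leq\alpha$, at most one point of $P$ is at distance less than $\rho$ from $o$. Set aside the edge whose tail is this point, if there is one. For every other edge $ab$ that meets the disk, let $a'$ be the point of $oa$ with $|oa'|=\rho$. As $ab$ passes within distance $\rho/4$ of $o$, the triangle inequality gives $|ao|+|ob|\leq|ab|+\rho/2$. For two such edges $ab$ and $cd$, we get from~\eqref{eq:2opt} that
\begin{align*}
|ao|+|ob|+|co|+|od|-\rho
&\leq|ab|+|cd|\leq|ac|+|bd|\\
&\leq(|ao|-\rho)+|a'c'|+(|co|-\rho)+|ob|+|od|.
\end{align*}
Hence $|a'c'|\geq\rho$. The points $a'$ lie on a circle of length less than $7\rho$, so there are at most six of them.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!20] (1,0) arc (180:0:0.5) -- cycle;
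\fill[black!20] (5,0) arc (180:0:0.5) -- cycle;
\draw (-0.3,0) -- (7.6,0);
\draw[dashed] (1,0) -- (1,3) -- (6,3) -- (6,0);
\draw[dotted] (1.5,0) -- (1.5,0.5) (5.5,0) -- (5.5,0.5);
\draw[very thick] (1.5,0.5) -- (1.5,3) -- (5.5,3) -- (5.5,0.5);
\draw (5,0.3) arc (159.44:20.56:0.8544);
\foreach \x/\y in {2/1.2, 2.8/0.4, 3.5/2.2, 4.2/0.9, 5/0.3}
  \fill (\x,\y) circle (2pt);
\foreach \x/\y in {0.4/0.4, 0.2/2, 3/3.45, 6.6/0.3, 7.1/1.6}
  \draw[fill=white] (\x,\y) circle (2pt);
\node[below] at (2,0) {$u$};
\node[below] at (5,0) {$v$};
\node[right] at (6,3) {$y=h$};
\node[right] at (1.5,2.4) {$\gamma$};
\node at (3.4,1.3) {$S$};
\end{tikzpicture}
\caption{An isolated set $S$ (solid points) and its box (dashed), not to scale. Tour edges avoid the shaded half-disks, so those leaving $S$ must meet the thick curve $\gamma$.}\label{fig:box}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
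A singleton is incident to two edges, so let $S$ be isolated, with $u,v,h$ as above. Put $r=h/(2n)$ and $R=[u-r,v+r]\times(0,h]$. The rectangle $R$ contains $S$. Its interior lies in $\bx(S)$, and therefore avoids $P\setminus S$. Thus every edge between $S$ and $P\setminus S$ meets the top of $R$ or one of its two vertical sides.

Consider the open Euclidean half-disks of radius $r$ centered at $(u-r,0)$ and $(v+r,0)$; see Figure~\ref{fig:box}. They avoid $S$ because their $x$-coordinates are outside $[u,v]$, and they avoid $P\setminus S$ because they lie in $\bx(S)$. By convexity of their complements, they avoid all edges of $\tau$. Consequently, every edge between $S$ and $P\setminus S$ meets the curve $\gamma$ formed by the top of $R$ and the parts of its vertical sides at height at least $r$. The length of $\gamma$ is
\[
2\ln\frac hr+\frac{v-u+2r}{h}\leq2\ln(2n)+2.
\]
We can therefore cut $\gamma$ into $k/7$ pieces of length at most $\rho/2$. Each piece lies in the closed disk of radius $\rho/4$ around its midpoint, so by Lemma~\ref{lem:disk} it meets at most $7$ edges.
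\end{proof}

\section{A dynamic programming algorithm}

Our partial solutions are defined as follows. A \emph{plan} for $S\subseteq P$ assigns to each $p\in S$ a successor $\sigma(p)\in P\setminus\{p\}$ and a position $t(p)\in\Ints_n$, with no further constraints. Its \emph{cost} and its \emph{defect} are
\[
\sum_{p\in S}|p\,\sigma(p)|\qquad\text{and}\qquad
\sum_{p\in S}\big(e_{\sigma(p),\,t(p)+1}-e_{p,\,t(p)}\big),
\]
where the $e_{p,i}$ are the standard unit vectors of $\Ints^{P\times\Ints_n}$. When we take the union of plans for two disjoint sets, both the costs and the defects add up.

\begin{lemma}\label{lem:plan}
If a plan for $P$ has defect $0$, then the edges $p\,\sigma(p)$ form a tour of $P$.
\end{lemma}

\begin{proof}
The term $e_{\sigma(p),t(p)+1}$ must be canceled, and the only negative term with first index $\sigma(p)$ is $-e_{\sigma(p),t(\sigma(p))}$. Hence $t(\sigma(p))=t(p)+1$ for all $p$. It follows that $p,\sigma(p),\dots,\sigma^{n-1}(p)$ have distinct positions, so they are all the points of $P$. The point $\sigma^n(p)$ has the same position as $p$, so it equals $p$.
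\end{proof}

\subsection{Algorithm}

Algorithm~\ref{alg:tsp} works through $\cT$ from the leaves to the root. At each node it keeps the cheapest plan it has found for each defect of $\ell_1$-norm at most $k$.

\begin{algorithm}[ht]
\caption{\emph{ShortestTour}$(P,\alpha)$}\label{alg:tsp}
\begin{algorithmic}[1]
\State Compute $k$ and the tree $\cT$.
\ForAll{nodes $S$ of $\cT$, children before parents}
  \If{$S$ is a leaf}
    \State $A(S)\gets$ all $n(n-1)$ plans for $S$
  \Else
    \State $A(S)\gets\{\pi_1\cup\pi_2\mid\pi_1\in A(S_1),\ \pi_2\in A(S_2)\}$, for the children $S_1,S_2$ of $S$
  \EndIf
  \State Delete from $A(S)$ the plans whose defect has $\ell_1$-norm greater than $k$.\label{step:norm}
  \State For each remaining defect, keep only one cheapest plan in $A(S)$.\label{step:cheap}
\EndFor
\State \Return the tour given by the plan of defect $0$ in $A(P)$
\end{algorithmic}
\end{algorithm}

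\paragraph*{Correctness.}
Write $\tau=p_1\dots p_n$ with indices in $\Ints_n$. Let $\tau_S$ be the plan for $S$ that sets $\sigma(p_i)=p_{i+1}$ and $t(p_i)=i$ for all $p_i\in S$. In its defect, the coordinate $(p_i,i)$ receives $+1$ if $p_{i-1}\in S$ and $-1$ if $p_i\in S$, and no other coordinates are affected. The $\ell_1$-norm of the defect is therefore the number of edges of $\tau$ with exactly one endpoint in $S$. By Lemma~\ref{lem:cut}, this is at most $k$ at every node of $\cT$.

We claim that $A(S)$ ends up containing a plan that has the defect of $\tau_S$ and costs at most as much as $\tau_S$. Such a plan is present before line~\ref{step:norm}: at a leaf it is $\tau_S$ itself, and at an inner node it is the union of the plans that induction provides for the two children. It survives line~\ref{step:norm} by the norm bound, and line~\ref{step:cheap} can only replace it with a plan of the same defect and no greater cost. This proves the claim.

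Since $\tau_P$ has defect $0$, the set $A(P)$ contains a plan of defect $0$ whose cost is at most the length of $\tau$. By Lemma~\ref{lem:plan}, this plan is a tour, and hence an optimal one.

\subsection{Bounding the running time}

An integer vector with $n^2$ coordinates and $\ell_1$-norm at most $k$ is a sum of $k$ terms, each of which is zero or a signed unit vector. So after line~\ref{step:cheap} we have $|A(S)|\leq N$, where $N=(2n^2+1)^k$. Each of the $2n-1$ nodes thus generates at most $N^2$ plans, and these can be filtered by sorting them by defect. The tree takes polynomial time to build. Altogether, the running time is
\[
N^2\log N\cdot\poly(n)=n^{O(k)}=n^{O(\log n)\cdot\max(1,1/\alpha)},
\]
which completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The spacing was used only in Lemma~\ref{lem:disk}, and only for the tails of edges. Suppose that $P$ becomes $\alpha$-spaced after deleting $m$ points. Then Lemma~\ref{lem:disk} still holds if we ignore the $m$ edges whose tails are these points, so Lemma~\ref{lem:cut} holds with $k+m$ in place of $k$. Given $\alpha$ and $m$, the algorithm therefore finds an optimal tour in $n^{O(m+\max(1,1/\alpha)\log n)}$ time. This addresses the question in~\cite{KB} about inputs with a few close pairs.
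\end{remark}

\section{Conclusion}

An $\alpha$-spaced set in $\Hyp^2$ has an easily computed hierarchy in which every set is left by only $O(\log n)\max(1,1/\alpha)$ edges of an optimal tour. This fact alone yields an $n^{O(\log n)\max(1,1/\alpha)}$ algorithm for \HTSP. Two questions from~\cite{KB} are not settled by our argument.
\begin{itemize}
\item \textbf{Polynomial time.} Can the case $\alpha\geq1$ be solved in polynomial time? We spend a factor of $\poly(n)$ on each of the $O(\log n)$ edges leaving a node, and a constant factor per edge would suffice.
\item \textbf{Dimension three and above.} Are there algorithms for constant-spaced sets in $\Hyp^d$ with running time $2^{n^{1-1/(d-1)}\poly(\log n)}$? Lemma~\ref{lem:disk} carries over with a constant depending on $d$, but the curve $\gamma$ becomes a hypersurface whose size is no longer logarithmic.
\end{itemize}

\end{document}
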